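\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz,float}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}

\title{Colouring and recolouring dynamic intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how the number of colours trades off against the number of recolourings when a conflict-free colouring of $n$ intervals is maintained under insertions and deletions.
This answers a question of de Berg, Leijsen, Markovic, van Renssen, Roeloffzen and Woeginger.
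Our first main result is that with $r$ recolourings per update, the optimal number of colours is $\Theta(\log n/\log r)$, for every $r$ between an absolute constant and $n$.
In particular, $O(\log n)$ colours can be maintained with $O(1)$ recolourings in the worst case, and neither randomisation nor amortisation can improve on this.

Our second main result is that for any fixed number $c\geq 3$ of colours, the optimal number of recolourings is $\Theta(n^{1/\lfloor (c-1)/2\rfloor})$.
We also solve the corresponding problem for proper colourings, where the answer is $\Theta(n^{1/\lfloor c/2\rfloor})$.
\end{abstract}

\section{Introduction}

Conflict-free colourings were introduced by Even, Lotker, Ron and Smorodinsky \cite{ELRS} as a model of frequency assignment: a client within range of several base stations needs one of them to use a frequency that none of the others uses.
They have since been studied for many geometric hypergraphs; see the survey \cite{survey}.

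\begin{definition}
Let $\F$ be a finite family of regions.
A colouring of $\F$ is \emph{conflict-free} if for every covered point $p$, some colour appears exactly once among the regions containing $p$.
It is \emph{proper} if every point that lies in at least two regions lies in two regions of different colours.
\end{definition}

Every conflict-free colouring is proper.
Any $n$ discs have a conflict-free colouring with $O(\log n)$ colours \cite{ELRS}, and for intervals on a line three colours suffice.
More colours are needed when the family changes over time.
In the online model, objects arrive one by one and their colours are final \cite{Chen,BCOS}.
Here intervals need $\Omega(\log n)$ colours, and $O(\log^3 n)$ are enough \cite{Abam}.
If objects can also be deleted, then any two intersecting objects need different colours, unless some recolouring is allowed.

This paper is about the following model, due to de Berg, Leijsen, Markovic, van Renssen, Roeloffzen and Woeginger \cite{dB}.

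\begin{definition}
A \emph{dynamic family} is an initially empty family of closed bounded intervals in $\R$ that undergoes a sequence of \emph{updates}, each of which inserts or deletes one interval.
At most $n$ intervals are present at any time.
A \emph{dynamic colouring algorithm} must provide a valid colouring after each update.
The \emph{cost} of the update is the number of intervals, present both before and after it, whose colour changes.
\end{definition}

An algorithm has \emph{worst-case cost} $r$ if no update costs more than $r$.
It has \emph{amortised cost} $r$ if the first $T$ updates always cost at most $rT$ in total.
Algorithms are deterministic unless we say otherwise.
For a randomised algorithm, the updates are fixed in advance and we take the expected cost.
We count only recolourings, and not running time.

De Berg et al.\ asked how many recolourings are needed for a given number of colours; see also \cite{dBM}, where the question is taken to the plane.
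They proved that a conflict-free algorithm with $c$ colours and worst-case cost $r\geq1$ satisfies
\[
r>\frac{n^{1/(c+1)}}{8c}.
\]
Thus constant cost requires $\Omega(\log n/\log\log n)$ colours, which they improved to $\Omega(\log n)$ for a restricted class of \emph{local} algorithms.
In the other direction, they achieved $O(\log_t n)$ colours at worst-case cost $O(t\log_t n)$, and $O(1/\varepsilon)$ colours at amortised cost $O(n^{\varepsilon}/\varepsilon)$.
They also achieved constant cost with $O(\log U)$ colours when all endpoints come from a fixed set of size $U$.

These results leave two gaps.
The general upper bound does not reach any cost below $\log n$, and for a fixed number of colours the exponent of $n$ is only determined up to a constant factor.
Our main results close both.

\begin{theorem}\label{thm:log}
There is an absolute constant $r_0$ such that for all integers $n\geq r\geq r_0$, the least number of colours with which a conflict-free colouring can be maintained at worst-case cost $r$ is
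\[
\Theta\Big(\frac{\log n}{\log r}\Big).
\]
The lower bound also holds for randomised algorithms of amortised cost $r$.
\end{theorem}

\begin{theorem}\label{thm:exponent}
For every fixed $c\geq3$, the least worst-case cost at which a conflict-free colouring with $c$ colours can be maintained is
\[
\Theta\big(n^{1/\lfloor (c-1)/2\rfloor}\big).
\]
The lower bound also holds for amortised cost.
\end{theorem}

So colours only help in pairs: with four colours, we cannot do asymptotically better than recolouring everything after each update.
Our proof gives $r_0=50000$.
We have not tried to optimise this constant, and we do not determine the number of colours for smaller $r$.

The same methods give some further results:
\begin{itemize}
\item the optimal cost for \emph{proper} colourings with $c$ colours is $\Theta(n^{1/\lfloor c/2\rfloor})$, Theorem~\ref{thm:proper},
\item the leading constant in Theorem~\ref{thm:log} is $2$ for a wide range of $r$, Corollary~\ref{cor:constant}, and
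\item constant cost with $O(\log n)$ colours is possible even when $n$ is the \emph{current} number of intervals, Corollary~\ref{cor:current}.
\end{itemize}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
colours & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\hline
conflict-free & impossible & $n$ & $n$ & $n^{1/2}$ & $n^{1/2}$ & $n^{1/3}$ & $n^{1/3}$\\
\hline
proper & $n$ & $n$ & $n^{1/2}$ & $n^{1/2}$ & $n^{1/3}$ & $n^{1/3}$ & $n^{1/4}$\\
\hline
\end{tabular}
\caption{\small The optimal cost per update, up to constant factors.}
\end{table}

In Section~\ref{sec:alg}, we give one algorithm that proves the upper bounds in both main theorems.
In Section~\ref{sec:fixed}, we prove the lower bound of Theorem~\ref{thm:exponent}, and in Section~\ref{sec:many} that of Theorem~\ref{thm:log}.
The further results are in Section~\ref{sec:further}.

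\section{A colouring algorithm}\label{sec:alg}

The goal of this section is the following upper bound.

\begin{proposition}\label{prop:upper}
Let $L\geq1$ be an integer and let $a=\max\{100,\lceil n^{1/L}\rceil\}$.
A conflict-free colouring with $2L+1$ colours can be maintained at worst-case cost $500a$.
\end{proposition}

We use the framework of de Berg et al.\ \cite{dB}: the intervals are distributed over the nodes of a search tree, each level has its own colours, and most intervals receive a dummy colour.
The cost then depends on how many nodes change in one update.
Our tree is a weight-balanced B-tree \cite{AV} that is repaired in only one place at a time.
Spreading out the rebalancing of a search tree is a classical idea; see \cite{LO,AT}.
We need it with exactly $L$ levels and for all large degrees, including constant ones, so we give a direct proof.

\subsection{Balanced slabs}

We keep a set of $a^L$ distinct points on the line, called \emph{markers}.
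An \emph{operation} removes or adds one marker.
Removals and additions will alternate, so there are always $a^L$ or $a^L-1$ markers.

For each $1\leq j\leq L$, we keep a partition of $\R$ into half-open (possibly unbounded) intervals, the \emph{slabs of level $j$}.
The only slab of level $L$ is $\R$, and each slab of level $j\geq2$ is a union of slabs of level $j-1$, its \emph{children}.
The \emph{weight} of a slab is the number of markers in it.
Its \emph{age} is the number of operations that have taken place in it since it was created.
Initially the markers are arbitrary, and each slab of level $j$ has weight $a^j$.

We maintain the following invariants for every slab of level $j<L$.
\begin{enumerate}[(a)]
\item Its weight at the time of its creation is between $a^j$ and $3a^j$.
\item Its age is at most $a^j/2$.
\end{enumerate}
They imply that for every $j\leq L$ and every slab $X$ of level $j$,
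\begin{equation}\label{eq:weight}
a^j/2\leq \operatorname{weight}(X)\leq 7a^j/2 .
\end{equation}
In particular, a slab of level at least $2$ has at least $a/7>2$ and at most $7a$ children.

To \emph{repair} a slab $X$ of level $j<L$, take an adjacent slab $Y$ with the same parent.
By \eqref{eq:weight}, the weight of $X\cup Y$ is between $a^j$ and $7a^j$.
Cut $X\cup Y$ into pieces of weight at most $a^j$: these are the children of $X$ and $Y$ if $j\geq2$, and half-open intervals with one marker each if $j=1$.
Collect the pieces from left to right, closing a new slab as soon as its weight reaches $a^j$, and add any leftover pieces to the last new slab.
This destroys $X$ and $Y$ and creates at most $7$ slabs of level $j$, all satisfying (a).
The partitions of the other levels do not change.

Call a slab of level $j<L$ \emph{due} if its age is at least $a^j/4$.
We follow one rule.
\begin{enumerate}
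\item[($*$)] After each operation, if it took place in some due slab, repair the lowest such slab.
\end{enumerate}

\begin{lemma}\label{lem:slabs}
Rule $(*)$ maintains (a) and (b).
\end{lemma}

\begin{proof}
As long as (b) holds, all repairs are possible and preserve (a).
Consider the first operation that violates (b), say in a slab $X$ of level $j$.
Let $o_1,\dots,o_s$ be the operations in $X$ from the one that made $X$ due up to, but not including, the violating one.
Then $s\geq a^j/4-1$.
Since $X$ survived, each of $o_1,\dots,o_s$ was followed by the repair of a due slab of some level $i<j$ inside $X$.
These $s$ repaired slabs are all different, and we count them level by level.

By \eqref{eq:weight}, just before $o_1$ there were at most $7a^{j-i}$ slabs of level $i$ inside $X$.
A slab of level $i$ created later must receive at least $a^i/4$ of the operations $o_1,\dots,o_s$ before it is due.
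Each operation takes place in only one slab of level $i$, so at most $4s/a^i$ of these later slabs were repaired.
Hence
\[
s\leq\sum_{i=1}^{j-1}\frac{7a^j+4s}{a^i}\leq\frac{7a^j+4s}{99},
\]
which gives $s\leq 7a^j/95$.
As $a^j\geq100$, this contradicts $s\geq a^j/4-1$.
\end{proof}

\subsection{Colouring the intervals}

A \emph{minimal cover} of a family of intervals is an inclusion-minimal subfamily with the same union.
No member of a minimal cover contains another, so the members are ordered from left to right.
Only consecutive members can intersect, since otherwise a member between them would be redundant.
So every point lies in at most two members, and if some $p$ points pierce the family, then a minimal cover has at most $2p$ members.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We make sure that every interval contains a marker.
Suppose that a newly inserted interval $I$ contains none.
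There are at most $n-1<a^L$ other intervals, so some marker can be removed while leaving a marker in each of them.
We remove it and add a marker in $I$.
Thus an update causes at most two operations, and at most two repairs.

The \emph{home} of an interval is the lowest slab containing it.
Let $\F_X$ be the family of intervals with home $X$.
If $X$ has level $1$, then $\F_X$ is pierced by the markers in $X$.
Otherwise, it is pierced by the boundary points between consecutive children of $X$.
In both cases, $7a$ points suffice.

For each slab $X$, choose a minimal cover of $\F_X$ and call its members the \emph{leaders} of $X$.
There are at most $14a$ of them.
If $X$ has level $j$, colour its leaders alternately with $2j-1$ and $2j$, from left to right.
All intervals that are not leaders get colour $0$.

This colouring is conflict-free.
Indeed, suppose that $p$ lies in an interval whose home $X$ has level $j$.
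Then $p$ lies in one leader of $X$, or in two leaders of $X$ with different colours.
Any interval of colour $2j-1$ or $2j$ that is not a leader of $X$ is contained in another slab of level $j$, so it misses $p$.

It remains to bound the cost of an update.
Call a slab \emph{affected} if it is destroyed or created during the update, if it is the parent of a repaired slab, or if it is the home of the inserted or deleted interval.
For any other slab $X$, neither the children of $X$ nor the family $\F_X$ change, and we keep its leaders.
We choose new leaders for the affected slabs.

An interval changes colour only if it is a leader of an affected slab before or after the update.
At most $2(2+1)+1=7$ affected slabs exist before the update, and at most $2(7+1)+1=17$ after it.
The cost is therefore at most $24\cdot14a\leq500a$.
\end{proof}

Taking $L=\lfloor(c-1)/2\rfloor$ gives the upper bound in Theorem~\ref{thm:exponent}.
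For Theorem~\ref{thm:log}, let $n\geq r\geq50000$ and take
\begin{equation}\label{eq:L}
L=\Big\lceil\frac{\log n}{\log\lfloor r/500\rfloor}\Big\rceil .
\end{equation}
Then $a\leq\lfloor r/500\rfloor$, so the cost is at most $r$, and $2L+1=O(\log n/\log r)$.

\section{A fixed number of colours}\label{sec:fixed}

Our algorithm spends two colours on each level and one more on the dummy colour.
We now show that all of these are needed.

\begin{proposition}\label{prop:fixed}
Let $c\geq2$ and $L\geq1$ be integers with $n^{1/L}\geq182c^6$.
Suppose that an algorithm maintains a conflict-free colouring with $c\leq2L+2$ colours, or a proper colouring with $c\leq 2L+1$ colours.
Then its amortised cost is at least
\[
\frac{n^{1/L}}{25000\,c^7}.
\]
\end{proposition}

Like de Berg et al.\ \cite{dB}, we insert longer and longer intervals in rounds, and keep only the most popular colouring from each round.
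Their construction gains one colour per round.
To get the exact count, we replace their single intervals by a pattern of six, and use the interaction between all the rounds.
To handle amortised cost, we repeatedly delete and rebuild the later rounds; a similar device was used for dynamic graph colouring by Barba et al.\ \cite{Barba}.

\subsection{The setup}

The \emph{pattern} consists of the intervals
\[
J_1=[1,3],\quad J_2=[2,4],\quad J_3=[5,9],\quad J_4=[6,10],\quad J_5=[7,11],\quad J_6=[8,12].
\]
Its \emph{cells} are the $13$ open intervals $(0,1),(1,2),\dots,(12,13)$.
A \emph{copy} of the pattern is its image under an increasing bijection of $\R$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.55cm]
\foreach \i in {0,...,13}{
  \draw[dotted] (\i,0.3)--(\i,4.6);
  \node[below] at (\i,0.3) {\scriptsize $\i$};
}
\draw[thick] (1,1)--(3,1);   \node[left] at (1,1) {\footnotesize $J_1$};
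\draw[thick] (2,2)--(4,2);   \node[left] at (2,2) {\footnotesize $J_2$};
\draw[thick] (5,1)--(9,1);   \node[left] at (5,1) {\footnotesize $J_3$};
\draw[thick] (6,2)--(10,2);  \node[left] at (6,2) {\footnotesize $J_4$};
\draw[thick] (7,3)--(11,3);  \node[left] at (7,3) {\footnotesize $J_5$};
\draw[thick] (8,4)--(12,4);  \node[left] at (8,4) {\footnotesize $J_6$};
\end{tikzpicture}
\caption{\small The pattern and its cells.}
\end{figure}

For a colouring $\tau$ of the pattern and a cell $Q$, let $\tau(Q)$ be the multiset of colours of the intervals containing $Q$.
For colourings $\tau_1,\dots,\tau_h$, an \emph{overlay} is a multiset of the form
\[
\tau_1(Q_1)+\dots+\tau_h(Q_h),
\]
where $Q_1,\dots,Q_h$ are any cells and multiplicities are added.
Some cells are uncovered, so any of the terms may be empty.
We call the sequence $\tau_1,\dots,\tau_h$ \emph{conflict-free} if every non-empty overlay contains some colour exactly once.
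We call it \emph{proper} if every overlay of size at least two contains two different colours.

\begin{lemma}\label{lem:overlay}
A proper sequence $\tau_1,\dots,\tau_h$ with $h\geq1$ uses at least $2h$ colours.
A conflict-free one uses at least $2h+1$.
\end{lemma}

\begin{proof}
Let $P_j=\{\tau_j(J_1),\tau_j(J_2)\}$.
The cell $(2,3)$ shows that $|P_j|=2$.
Each of $J_1,J_2,J_3,J_6$ is the only interval over some cell.
So for $i\neq j$, no colour that $\tau_i$ gives to one of these four intervals is given to one of them by $\tau_j$.
In particular, $P_1,\dots,P_h$ are disjoint, which proves the first statement.

Now suppose that the sequence is conflict-free and uses only the colours in $P=P_1\cup\dots\cup P_h$.
We will define a map $f\colon P\to P$ with the following properties for every $j$.
\begin{enumerate}[(1)]
\item $f(P_j)\cap P_j=\emptyset$.
\item If $S\subseteq P_j$ and $f$ is injective on $S$, then there is a cell $Q$ such that $\tau_j(Q)$ contains every colour of $S\cup f(S)$, and contains every other colour an even number of times.
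\end{enumerate}
For $S=\emptyset$, an uncovered cell will do.
Fix $j$, and let $\alpha,\delta,\delta',\beta$ be the colours of $J_3,J_4,J_5,J_6$ under $\tau_j$.
By the first paragraph, $\alpha,\beta\in P_j$.
The cells $(6,7)$, $(10,11)$ and $(8,9)$ carry the multisets
\[
\{\alpha,\delta\},\qquad\{\beta,\delta'\},\qquad M=\{\alpha,\delta,\delta',\beta\},
\]
so $\delta\neq\alpha$ and $\delta'\neq\beta$.

Case 1: $\delta,\delta'\in P_j$.
Then $\{\alpha,\delta\}=\{\beta,\delta'\}=P_j$, so $M$ contains each of its colours twice.
This is impossible.

Case 2: Exactly one of $\delta,\delta'$ lies in $P_j$.
By symmetry, assume that it is $\delta'$, and write $P_j=\{\alpha,\gamma\}$.
Then $\{\beta,\delta'\}=P_j$, so $M=\{\alpha,\alpha,\gamma,\delta\}$.
Put $f(\alpha)=f(\gamma)=\delta$.
In (2), use $\{\alpha,\delta\}$ for $S=\{\alpha\}$, and $M$ for $S=\{\gamma\}$.

Case 3: $\delta,\delta'\notin P_j$.
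Suppose first that $\alpha=\beta$.
Then $\delta\neq\delta'$, because some colour appears exactly once in $M$.
The multiset $\{\delta,\delta'\}$ is an overlay of the colourings other than $\tau_j$: use the cell $(2,3)$ if both colours lie in the same $P_i$, and two singly covered cells otherwise.
Adding it to $M$ gives an overlay in which every colour appears twice, which is impossible.
So $P_j=\{\alpha,\beta\}$.
Put $f(\alpha)=\delta$ and $f(\beta)=\delta'$.
In (2), use $\{\alpha,\delta\}$, $\{\beta,\delta'\}$ and $M$ for $S=\{\alpha\}$, $\{\beta\}$ and $P_j$ respectively.

This defines $f$.
As $P$ is finite, $f$ has a cycle; let $Z$ be the set of its colours.
For each $j$, take the cell $Q_j$ given by (2) for $S=Z\cap P_j$, and consider the resulting overlay.
Every colour outside $Z$ appears an even number of times.
A colour $z\in Z\cap P_j$ appears in $\tau_j(Q_j)$.
It also appears in $\tau_i(Q_i)$, where $P_i$ contains the predecessor of $z$ on the cycle, and $i\neq j$ by (1).
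So the overlay is non-empty and contains no colour exactly once, a contradiction.
\end{proof}

\subsection{Proof of the lower bound}

\begin{definition}
Given a coloured family of intervals, a \emph{site of order $j$} and \emph{type} $(\tau_1,\dots,\tau_j)$ is a bounded open interval $\sigma$ such that
\begin{enumerate}[(1)]
\item every interval of the family that meets $\sigma$ is contained in $\sigma$, and
\item every overlay of $\tau_1,\dots,\tau_j$ is the multiset of colours covering some point of $\sigma$.
\end{enumerate}
\end{definition}

For the empty family, every non-empty bounded open interval is a site of order $0$.
If the colouring is conflict-free (resp.\ proper), then so is the type of every site.

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
By Lemma~\ref{lem:overlay}, there is never a site of order $L+1$.
Put $t=\lfloor n^{1/L}/(182c^6)\rfloor\geq1$, and for $0\leq j\leq L$ let
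\[
g_j=(26c^6t)^{L-j},\qquad m_j=13tg_j .
\]
Note that $g_j=2c^6m_{j+1}$ for $j<L$.
We define a strategy $\mathcal S_j$ for the adversary, for $j=L,L-1,\dots,0$.
It starts from $m_j$ pairwise disjoint sites of order $j$ and a common type, which we call the \emph{old} sites.
It ends with the same family of intervals as it started with, though possibly with different colours.

Split the old sites, from left to right, into $g_j$ \emph{groups} of $13t$.
The \emph{span} of a group is the smallest open interval containing its sites.
In the span of each group, insert a copy of the pattern so that each of its $13$ cells contains $t$ sites of the group.

Call an old site \emph{spoiled} once an interval contained in it has been recoloured since this execution of $\mathcal S_j$ began.
Call a group \emph{intact} if each of its cells contains an old site that is not spoiled.
Whenever the family consists of the original intervals and the new copies, the span of an intact group is a site of order $j+1$.
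Its type is the old type followed by the current colouring of its copy.
Indeed, (1) holds because an original interval that meets the span and sticks out of it would do the same for the first or last site of the group.
The points required in (2) are found in the unspoiled sites.

The strategy now repeats the following step for as long as more than half of the groups are intact and fewer than $12Lg_j$ updates have been spent on such steps.
\begin{quote}
Choose $m_{j+1}$ intact groups whose copies currently have the same colouring, and run $\mathcal S_{j+1}$ on their spans.
\end{quote}
For $j<L$ this choice is possible, as the pattern has $c^6$ colourings.
For $j=L$ no group can be intact, so no step is taken.
Finally, $\mathcal S_j$ deletes its $g_j$ copies.

We show by downward induction that the average cost of the updates in any execution of $\mathcal S_j$ is at least
\[
\rho_j=\Big(\frac{L}{L+1}\Big)^{L-j}\frac{t}{24(L+1)} .
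\]
Let $T$ be the number of updates spent on the steps, so that there are $T+12g_j$ updates in all.
If $T\geq12Lg_j$, then $j<L$, and by induction the average cost is at least $\rho_{j+1}T/(T+12g_j)\geq\rho_j$.
Otherwise, the steps stopped because at least half of the groups were not intact.
Each such group has at least $t$ spoiled sites, and a recolouring spoils at most one old site.
So there were at least $tg_j/2$ recolourings in fewer than $12(L+1)g_j$ updates, and the average cost is again at least $\rho_j$.

Now run $\mathcal S_0$ on the empty family.
The number of intervals present never exceeds $6(g_0+\dots+g_L)\leq7g_0\leq n$.
The cases $L+1\leq c$ are enough for the proposition, because replacing $L$ by a smaller admissible value only strengthens it, and $L=\lfloor c/2\rfloor\leq c-1$ is always admissible.
In these cases, using $t\geq n^{1/L}/(364c^6)$, the average cost is at least
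\[
\rho_0\geq\frac{t}{24e(L+1)}\geq\frac{t}{66c}\geq\frac{n^{1/L}}{25000\,c^7}. \qedhere
\]
\end{proof}

Taking $L=\lfloor(c-1)/2\rfloor$ completes the proof of Theorem~\ref{thm:exponent}.

For worst-case cost, the adversary does not need deletions.
If every insertion costs less than $t/12$, then more than half of the groups are intact right after the $6g_j$ insertions of $\mathcal S_j$.
So the recursion reaches $\mathcal S_L$, and produces a site of order $L+1$, before anything has been deleted.

\section{Many colours}\label{sec:many}

Keeping only the most popular colouring loses a power of $c$ in each round.
For constant cost, this is the source of the $\log\log n$ in the bound of \cite{dB}.
We avoid the loss by never looking at the colours: we place the intervals at random, and track the number of colours in a small random sample of them.

\begin{proposition}\label{prop:many}
Let $r\geq1$ be an integer.
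If a randomised algorithm maintains a proper colouring with $c$ colours at amortised cost $r$, then
\[
c\geq\frac16\Big\lfloor\frac{\log n}{\log(72r+3)}\Big\rfloor .
\]
\end{proposition}

\subsection{The setup}

Let $b=24r+1$ and $h=\lfloor\log n/\log(3b)\rfloor$; we may assume $h\geq1$.
We fix a hierarchy of open intervals, called \emph{windows}.
There is one window of level $h$.
Every window of level $j\geq1$ contains three disjoint closed intervals, its \emph{parts}.
Each part contains $b$ disjoint windows of level $j-1$.
So there are $N_j=(3b)^{h-j}$ windows of level $j$.

The updates are produced by the procedure $\mathrm{Run}(1)$.
Here $\mathrm{Run}(h+1)$ does nothing, and for $1\leq j\leq h$, $\mathrm{Run}(j)$ does the following.
\begin{enumerate}[(1)]
\item For each window $v$ of level $j$, choose one of its parts $I(v)$ uniformly and independently, and insert it. We say that $I(v)$ has level $j$.
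\item Call $\mathrm{Run}(j+1)$ a total of $3b$ times.
\item Delete the intervals inserted in (1).
\end{enumerate}
At most $N_1+\dots+N_h\leq(3b)^h\leq n$ intervals are ever present.
There are $(3b)^{j-1}$ calls of $\mathrm{Run}(j)$, and $(3b)^{j-1}N_j=N_1$, so there are $2hN_1$ updates in all.
Let $K_i$ be the expected total number of recolourings of intervals of level $i$.
The updates do not depend on the algorithm, so
\begin{equation}\label{eq:budget}
K_1+\dots+K_h\leq2hN_1r .
\end{equation}

For the analysis we make some more random choices, independently of each other, of the updates, and of the algorithm.
\begin{itemize}
\item Let $R_1$ be the call $\mathrm{Run}(1)$, and let $R_{j+1}$ be a uniformly random one of the calls made by $R_j$. For $0\leq j\leq h$, let $t_j$ be the moment when $R_{j+1}$ begins. At this moment, the intervals present are those inserted in step (1) of $R_1,\dots,R_j$. From now on, $I(v)$ refers to these intervals.
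\item For every window of level $j\geq1$ and each of its parts, select uniformly one of the $b$ windows of level $j-1$ in that part.
\end{itemize}
The \emph{sample} $W(v)$ of a window $v$ is empty if $v$ has level $0$.
Otherwise, it is
\[
W(v)=\{I(v)\}\cup W(u)\cup W(u'),
\]
where $u$ and $u'$ are the windows selected in the two parts of $v$ other than $I(v)$.

If $v$ has level $j$ and $J\in W(v)$, then the endpoints of $J$ lie in no other interval of level at most $j$.
Indeed, intervals of lower level than $J$ lie in open windows that avoid these endpoints.
By the definition of the sample, all the remaining intervals of level at most $j$ are disjoint from $J$.

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Let $y_j$ be the expected number of different colours in $W(v)$ at time $t_j$, where $v$ is a uniformly random window of level $j$.
Then $y_0=0$ and $y_h\leq c$.

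Fix $j\geq1$, and let $v$ be such a random window.
Let $u_1,u_2,u_3$ be the windows selected in its three parts, and let $C_l$ be the set of colours in $W(u_l)$ at time $t_{j-1}$.
For uniformly random $l$, the window $u_l$ is uniformly distributed on level $j-1$, so
\begin{equation}\label{eq:previous}
\E\big(|C_1|+|C_2|+|C_3|\big)=3y_{j-1}.
\end{equation}
With indices modulo $3$, let $U_l=C_{l+1}\cup C_{l+2}$, and put
\[
F_l=\begin{cases}|U_l|+1&\text{if }U_l\subseteq C_l,\\ |U_l|&\text{otherwise.}\end{cases}
\]
We always have $|U_l|\geq|C_{l+1}|$.
If equality holds for all three values of $l$, then $C_1=C_2=C_3$, and each $F_l$ gets the extra $1$.
Therefore
\begin{equation}\label{eq:gain}
F_1+F_2+F_3\geq|C_1|+|C_2|+|C_3|+1 .
\end{equation}

Let $\xi\in\{1,2,3\}$ be the index of the part $I(v)$.
Let $Y$ be the number of colours in $W(v)$ at time $t_j$.
Let $Z_j$ be the number of intervals in $W(u_1)\cup W(u_2)\cup W(u_3)$ that are recoloured between $t_{j-1}$ and $t_j$.
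We claim that
\[
Y\geq F_\xi-2Z_j .
\]
If $Z_j\geq1$, this follows from $Y\geq|U_\xi|-Z_j$.
Suppose that $Z_j=0$, and let $x$ be the colour of $I(v)$ at time $t_j$.
At that time, an endpoint of any $J\in W(u_\xi)$ is covered by exactly two intervals, namely $J$ and $I(v)$.
The colouring is proper, so $x\notin C_\xi$.
Hence $Y=|U_\xi\cup\{x\}|\geq F_\xi$, as claimed.

The index $\xi$ is chosen after time $t_{j-1}$, so it is uniform and independent of $(C_1,C_2,C_3)$.
Taking expectations and using \eqref{eq:previous} and \eqref{eq:gain}, we obtain
\begin{equation}\label{eq:step}
y_j\geq y_{j-1}+\frac13-2\,\E Z_j .
\end{equation}

It remains to bound $\E Z_j$.
Condition on the updates, on all the colourings, and on $R_1,\dots,R_{h+1}$.
A given interval of level $i<j$ can belong to $W(u_1)\cup W(u_2)\cup W(u_3)$ only if $v$ contains it and its windows of levels $i,\dots,j-1$ are all selected.
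This has probability $b^{i-j}/N_j$.
On the other hand, $R_j$ is uniformly distributed among the $(3b)^{j-1}$ calls of $\mathrm{Run}(j)$, which are disjoint in time.
So the expected number of recolourings of level $i$ during $R_j$ is at most $K_i/(3b)^{j-1}$.
Together with \eqref{eq:budget}, this gives
\[
\sum_{j=1}^h\E Z_j\leq\sum_{j=1}^h\sum_{i=1}^{j-1}\frac{K_i\,b^{i-j}}{N_1}\leq\frac{K_1+\dots+K_h}{(b-1)N_1}\leq\frac{2hr}{b-1}=\frac h{12}.
\]
Summing \eqref{eq:step} over $j$, we conclude that $c\geq y_h\geq h/3-h/6=h/6$.
\end{proof}

Since conflict-free colourings are proper, this completes the proof of Theorem~\ref{thm:log}.

Again, deletions are not needed for worst-case cost.
Let each $R_{j+1}$ be the first call made by $R_j$, and stop at time $t_h$.
There are at most $rN_j$ recolourings between $t_{j-1}$ and $t_j$, so $\E Z_j\leq r/b<1/12$, and \eqref{eq:step} gives the same bound.

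\section{Further results for dynamic intervals}\label{sec:further}

\subsection{Proper colourings}

For proper colourings, we can dispense with the dummy colour.

\begin{theorem}\label{thm:proper}
For every fixed $c\geq2$, the least worst-case cost at which a proper colouring with $c$ colours can be maintained is $\Theta(n^{1/\lfloor c/2\rfloor})$.
The lower bound also holds for amortised cost.
\end{theorem}

\begin{proof}
Let $L=\lfloor c/2\rfloor$.
The lower bound is Proposition~\ref{prop:fixed}.

For the upper bound, recall that every finite family of intervals has a proper $2$-colouring.
Indeed, an incidence matrix of points and intervals is totally unimodular.
By the theorem of Ghouila-Houri \cite{GH}, the intervals can therefore be given signs $\pm1$ so that the sum over each point lies in $\{-1,0,1\}$.

We use the same slabs and homes as in Proposition~\ref{prop:upper}.
The leaders of $X$ now consist of a minimal cover of $\F_X$, together with a minimal cover of the remaining members of $\F_X$.
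There are at most $28a$ of them.
If $X$ has level $j$, colour its leaders properly with $2j-1$ and $2j$.
An interval that is not a leader keeps whatever colour it has, or gets colour $1$ if it is new.
Only the new leaders of affected slabs are recoloured, so the cost is at most $17\cdot28a\leq500a$.

Let $p$ lie in at least two intervals.
If one of them is not a leader, then $p$ lies in two leaders of its home, and so sees two colours.
Otherwise, all of them are leaders.
If they have the same home, $p$ again sees two colours.
If two of them have different homes, then these homes both contain $p$ and so have different levels, and the two colours differ.
\end{proof}

\subsection{The leading constant}

\begin{corollary}\label{cor:constant}
Suppose that $r=n^{o(1)}$ and $\log r/\log\log n\to\infty$.
Then the least number of colours with which a conflict-free colouring can be maintained at cost $r$, worst-case or amortised, is $(2+o(1))\log n/\log r$.
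\end{corollary}

\begin{proof}
The upper bound follows from Proposition~\ref{prop:upper} and \eqref{eq:L}.
In particular, the optimal number $c$ is $O(\log n)$, and $c\geq3$ by Lemma~\ref{lem:overlay} with $h=1$.
Let $L=\lfloor(c-1)/2\rfloor$.
Either $n^{1/L}<182c^6$ or Proposition~\ref{prop:fixed} applies, and in both cases $n^{1/L}\leq25000c^7r=r^{1+o(1)}$.
Hence $c\geq2L\geq(2-o(1))\log n/\log r$.
\end{proof}

\subsection{Families of unknown size}

So far, the algorithm was given $n$ in advance.
The standard method of global rebuilding \cite{Overmars} removes this assumption.

\begin{corollary}\label{cor:current}
A conflict-free colouring of a dynamic family of intervals can be maintained at worst-case cost $O(1)$ so that, whenever $n$ intervals are present, $O(\log(n+2))$ colours are in use.
\end{corollary}

\begin{proof}
We work in phases, using two instances of the algorithm from Theorem~\ref{thm:log} with $r=r_0$.
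The two instances have disjoint sets of colours, so the union of their colourings is conflict-free.
When a phase begins, all the intervals, say $s$ of them, belong to the \emph{old} instance.
We start an empty \emph{new} instance with capacity $2s+r_0$.

An insertion goes to the new instance, and a deletion to the instance holding the interval.
After each update, we move two intervals from the old instance to the new one, or all of them if fewer remain.
If the old instance is then empty, we discard it and start the next phase.
An update thus costs at most $5r_0+2$.

A phase lasts for at most $s/2+1$ updates, so the number $n$ of intervals present stays between $s/2-1$ and $3s/2+1$.
In particular, the capacity is never exceeded.
Applying the first inequality to the previous phase as well, we see that both instances have capacity $O(n+1)$.
So they use $O(\log(n+2))$ colours.
\end{proof}

\end{document}
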